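# Topological $K$-theory has no multiplicative fraction field

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $p\ge5$, we show that the spectrum proposed by Ausoni and Rognes as the algebraic $K$-theory of the "fraction field" of the $p$-complete Adams summand $\ell_p$ admits no unital $K(\ell_p)$-linear product, even after passing to $v_2$-periodic homotopy. It is therefore not the $K$-theory of any $\ell_p$-linear monoidal category, and it does not arise by Galois descent from a separable closure. We also show that their conjectures on its Galois cohomology and arithmetic duality are incompatible, and that before periodization the obstruction to a product persists for $BP\langle n\rangle$ at every height $n\geq1$.

## 1. Introduction

In this paper we take up the problem, raised by Ausoni and Rognes in [AuR09], of constructing a fraction field of topological $K$-theory. We fix a prime $p\ge5$. Let $\ell_p$ and $L_p$ be the connective and periodic $p$-complete Adams summands, let $V=V(1)=S/(p,v_1)$ be the Smith–Toda complex, and let $T=V[v_2^{-1}]$ be its telescope. Both $V$ and $T$ are ring spectra up to homotopy.

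The model for the problem is Quillen's cofiber sequence
$$K(\mathbb Z/p)\to K(\mathbb Z_p)\to K(\mathbb Q_p).$$
Its last term is a $K(\mathbb Z_p)$-algebra, whose $v_1$-periodic homotopy is computed by Galois descent from $\bar{\mathbb Q}_p$ [Th85]. To repeat this one chromatic level higher, Ausoni and Rognes choose an associative $\ell_p$-algebra structure on $\ell/p$ and define a $K(\ell_p)$-module $K(\mathit{ff}(\ell_p))$ by the following diagram of cofiber sequences, whose upper left square consists of transfer maps.
$$
\begin{array}{ccccc}
K(\mathbb Z/p)&\to&K(\mathbb Z_p)&\to&K(\mathbb Q_p)\\
\downarrow&&\downarrow&&\downarrow\\
K(\ell/p)&\to&K(\ell_p)&\to&K(p^{-1}\ell_p)\\
\downarrow&&\downarrow&&\downarrow\\
K(L/p)&\to&K(L_p)&\to&K(\mathit{ff}(\ell_p))
\end{array}
\tag{1.1}
$$
They compute $T_*K(\mathit{ff}(\ell_p))$, and are led by the answer to three predictions.

1. The symbol $\mathit{ff}(\ell_p)$ names an actual object, such as a derived stack or a logarithmic $S$-algebra [AuR09, Remarks 2.6, 2.7 and 3.3].
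2. This object has a separable closure $\Omega_1$ with $L_{K(2)}K(\Omega_1)\simeq E_2$. Descent for the absolute Galois group $G$ gives an algebra spectral sequence from $H^{*}(G;\mathbb F_{p^2}[u^{\pm1}])$ to $T_*K(\mathit{ff}(\ell_p))$ [AuR09, Conjectures 10.4 and 10.5].
3. The cup product into $H^3(G;\mathbb F_{p^2}(2))\cong\mathbb F_p$ is a perfect pairing [AuR09, Conjecture 10.6].

The calculation of $V_*K(\ell/p)$ was published in [AuR12], and the program is surveyed in [Rog14]. The closest approach to the first prediction is due to Rognes, Sagave and Schlichtkrull [RSS]. They construct a prelogarithmic $\mathbb E_2$ ring $(\ell,\langle p,v_1\rangle)$ whose logarithmic topological Hochschild homology fits in a diagram like (1.1), and they propose it as a model for the fraction field. Their construction gives a module with a unit, but no product. Zha [Zh26] makes related calculations for $BP\langle n\rangle$, and notes that Dyer–Lashof operations exclude $\mathbb E_3$ maps $MU[x_i]\to BP\langle i+1\rangle$ with $x_i\mapsto v_i$. This leaves open whether some other construction could supply the multiplication that the predictions require.

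Our main result is that none can. By a *product* on a module $N$ with unit $\eta\colon A\to N$ we mean an $A$-linear map $N\wedge_AN\to N$ for which $\eta$ is a left unit up to homotopy. We ask for no associativity or commutativity. The following is proved as part of Theorem 5.2.

**Theorem 1.2.** *For every associative $\ell_p$-algebra structure on $\ell/p$, the unital $K(\ell_p)$-module $T\wedge K(\mathit{ff}(\ell_p))$ admits no product. Neither does $K(\mathit{ff}(\ell_p))$, nor its $T(2)$- or $K(2)$-localization.*

Hence no commutative $S$-algebra, derived scheme, derived stack or monoidal category over $\ell_p$ has the $K$-theory prescribed by (1.1), even $v_2$-periodically. Nor can that $K$-theory be the homotopy fixed points of a $K(\ell_p)$-algebra $K(\Omega_1)$. See Corollary 5.3, and Corollary 5.4 for the case of $ku_p$. Ausoni and Rognes had excluded the Bousfield localization away from $p$ as a candidate [AuR09, Remark 3.12].

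One might hope to retain the predicted Galois cohomology without a multiplicative object behind it. An independent and elementary argument rules this out as well, see Theorem 6.2.

**Theorem 1.3.** *Let a profinite group $G$ act continuously on the graded ring $\mathbb F_{p^2}[u^{\pm1}]$, with no cohomology above degree $3$. Then there is no spectral sequence, even an additive one,*
$$E^2_{s,t}=H^{-s}(G;\mathbb F_{p^2}(t/2))\Longrightarrow T_{s+t}K(\mathit{ff}(\ell_p)).$$
*In particular, Conjectures 10.5 and 10.6 of [AuR09] cannot both hold.*

The obstruction in Theorem 1.2 is not special to height one. Let $R$ be the $p$-completion of an $\mathbb E_3$ $MU$-algebra form of $BP\langle n\rangle$, as constructed by Hahn and Wilson [HW22]. Define $K(\mathit{ff}(R))$ as the iterated cofiber of the cube of transfer maps for the quotients of $R$ by $p,v_1,\dots,v_n$, see Definition 2.1. The next result is also part of Theorem 5.2.

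**Theorem 1.4.** *For every $n\ge1$, the unital $K(R)$-modules $K(\mathit{ff}(R))$ and $V\wedge K(\mathit{ff}(R))$ admit no product.*

So among the $BP\langle n\rangle$, only $\mathbb Z_p=BP\langle0\rangle_p$ has a multiplicative fraction field in this sense.

The proof has three steps. First we construct a *specialization map* from $K(\mathit{ff}(R))$ to the $K$-theory of the residue field $K(n)$. Next we show that a class of $K(R)$ that vanishes in a module with a product takes all of its $\mathbb E_2$ power operations with it. Finally, the class $\lambda_1$ is a transfer modulo $p$ and $v_1$, while its $n$-fold power operation $\lambda_{n+1}$ survives specialization.

The idea of producing $\lambda_2$ from $\lambda_1$ by a power operation comes from [AuR02], and was extended to $\mathbb E_2$ rings and to $\lambda_3$ in [AACHR]. The second step rests on the description of versal algebras as Thom spectra by Antolín-Camarena and Barthel [AB19], which goes back to ideas of Mahowald and Hopkins.

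There are three limits to these results. For $n\ge2$ we do not prove the $v_{n+1}$-periodic form of Theorem 1.4. We do not consider ring structures unrelated to the $K(R)$-module structure. Lastly, the additive calculations of [AuR09], including their numerical symmetry, are unaffected. What fails is their interpretation in terms of a field.

The paper is organized as follows. In section 2 we set up the transfer cubes and construct the specialization map. Section 3 treats products and power operations. In section 4 we follow $\lambda_1$ and its power operations into topological Hochschild homology. These results are combined in section 5 to prove Theorems 1.2 and 1.4, and section 6 contains the proof of Theorem 1.3.

## 2. Transfer cubes and specialization

We work with $\infty$-categories. The functors $K$, $TC$ and $THH$ are implicitly $p$-completed, which has no effect after smashing with $V$. We write $H_*$ for mod $p$ homology.

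We treat two cases at once.

* **Case (a).** $n=1$ and $C=R=\ell_p$.
* **Case (b).** $n\ge1$, $C=MU_{(p)}$, and $R$ is the $p$-completion of an $\mathbb E_3$ $MU$-algebra form of $BP\langle n\rangle$ [HW22].

In both cases $C$ is a commutative $S$-algebra with even homotopy, and $R$ is an $\mathbb E_3$ $C$-algebra. There are non-zero-divisors $v_0=p,v_1,\dots,v_n$ in $\pi_*C$, of degrees $2p^j-2$ and with zero image in $H_*C$, such that $\pi_*R=\mathbb Z_p[v_1,\dots,v_n]$.

Choose an associative $C$-algebra structure on each quotient $Q_j=C/v_j$. Such structures exist [An08], and our results hold for all choices. Put
$$k=R\wedge_CQ_0\wedge_C\dots\wedge_CQ_{n-1}.$$
Then $\pi_*k=\mathbb F_p[v_n]$ and $k\wedge_CQ_n\simeq H\mathbb Z/p$. In case (a), $k=\ell/p$ and $Q_1=H\mathbb Z_p$.

Let $\mathrm{Cat}_C$ be the symmetric monoidal $\infty$-category of small, idempotent complete, stable $C$-linear $\infty$-categories. We let an associative $C$-algebra stand for its category of perfect modules, so that $\otimes$ corresponds to $\wedge_C$. Since $Q_j$ is a perfect $C$-module, extension and restriction of scalars give morphisms
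$$i^*\colon C\to Q_j,\qquad i_*\colon Q_j\to C$$
in $\mathrm{Cat}_C$.

Let $S_2\mathcal D$ be the category of cofiber sequences in $\mathcal D$. A functor $F$ from $\mathrm{Cat}_C$ to a stable $\infty$-category is *additive* if it preserves finite products and the two outer terms induce an equivalence $F(S_2\mathcal D)\simeq F(\mathcal D)\times F(\mathcal D)$. A cofiber sequence $f'\to f\to f''$ of $C$-linear functors then gives $F(f)\simeq F(f')+F(f'')$. In particular, suspension induces $-1$. The functors $K$, $TC$ and $THH$ are additive.

**Definition 2.1.** For an additive functor $F$ with values in spectra, let
$$(\mathrm{res}_jF)(\mathcal D)=F(\mathcal D\otimes Q_j),\qquad \mathrm{loc}_jF=\mathrm{cofib}\bigl(i_*\colon\mathrm{res}_jF\to F\bigr).$$
These are again additive, and both receive natural maps from $F$. Define
$$
\begin{aligned}
F(p^{-1}R)&=(\mathrm{loc}_0F)(R),\\
F(\mathcal O)&=(\mathrm{loc}_{n-1}\cdots\mathrm{loc}_0F)(R),\\
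F(\mathit{ff}(R))&=(\mathrm{loc}_n\cdots\mathrm{loc}_0F)(R).
\end{aligned}
$$
Let $\bar K=(\mathrm{loc}_nK)(k)$ be the cofiber of the transfer $K(\mathbb Z/p)\to K(k)$.

In case (a) this recovers diagram (1.1), and $\bar K\simeq K(L/p)$ by the localization theorem of Blumberg and Mandell, see [BlM08] and [AuR12]. The symbol $\mathcal O$ plays the role of the valuation ring for the uniformizer $v_n$.

The functors $K$, $TC$ and $THH$, and the trace maps between them, are lax symmetric monoidal [BGT14]. The category of perfect $R$-modules is $\mathbb E_2$-monoidal. Hence
$$A=K(R)$$
is an $\mathbb E_2$ ring, and $tr\colon A\to THH(R)$ is an $\mathbb E_2$ ring map. For each of these three functors $F$, the sequence
$$A\to F(R)\to F(p^{-1}R)\to F(\mathcal O)\to F(\mathit{ff}(R))$$
consists of left $A$-module maps.

The next lemma uses the same Ext calculation as the study of algebra structures on quotients in [An08] and [AuR09, Proposition 2.1].

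**Lemma 2.2.** *Let $Q=Q_j$ and $v=v_j$. The fiber $J$ of the multiplication $Q\wedge_CQ\to Q$ is equivalent to $\Sigma^{|v|+1}Q$ as a module over $Q^e=Q\wedge_CQ^{op}$.*

*Proof.* The ring $Q_*=C_*/v$ is concentrated in even degrees. Since $Q^e$ is the cofiber of $v$ acting on $Q$, we have
$$\pi_*Q^e=Q_*\{1,\epsilon\},\qquad|\epsilon|=|v|+1,$$
where $Q_*$ is central. The odd class $\epsilon$ acts as zero on $\pi_*Q$. Its square lies in $Q_*$, which acts faithfully on $\pi_*Q$, so $\epsilon^2=0$. Thus $\pi_*Q^e$ is an exterior algebra over $Q_*$, and $\pi_*J=Q_*\{\epsilon\}$.

Consider the spectral sequence
$$\operatorname{Ext}^{**}_{\pi_*Q^e}(Q_*,\pi_*J)\cong(\pi_*J)[y]\Longrightarrow\pi_*F_{Q^e}(Q,J).$$
The class $y$ has even total degree $-|v|-2$. The whole $E_2$-term therefore lies in odd total degrees, and the spectral sequence collapses. So the isomorphism $\Sigma^{|v|+1}Q_*\cong\pi_*J$ is realized by a map of $Q^e$-modules. $\square$

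**Proposition 2.3.** *For each additive functor $F$, the natural map $F(R)\to F(k)$ factors through $F(\mathcal O)$. Furthermore, there is a specialization map*
$$sp\colon K(\mathit{ff}(R))\to\bar K$$
*whose composite with $A\to K(\mathit{ff}(R))$ is the natural map $A\to K(k)\to\bar K$.*

*Proof.* The endofunctor $i^*i_*$ of perfect $Q_j$-modules is given by the bimodule $Q_j\wedge_CQ_j$. Lemma 2.2 gives a cofiber sequence of $C$-linear functors
$$\Sigma^{|v_j|+1}\to i^*i_*\to\mathrm{id}.$$
Now $\mathcal E\mapsto F(-\otimes\mathcal E)$ is an additive functor, with values in the stable $\infty$-category of functors from $\mathrm{Cat}_C$ to spectra. Applying it, we find that the composite natural transformation
$$\mathrm{res}_jF\xrightarrow{\,i_*\,}F\xrightarrow{\,i^*\,}\mathrm{res}_jF$$
is homotopic to $1+(-1)^{|v_j|+1}=0$. Hence there is a natural transformation $\mathrm{loc}_jF\to\mathrm{res}_jF$ under $F$.

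This holds for every additive $F$. We therefore obtain maps
$$\mathrm{loc}_1\mathrm{loc}_0F\to\mathrm{loc}_1\mathrm{res}_0F\to\mathrm{res}_1\mathrm{res}_0F$$
under $F$, and inductively a map
$$\mathrm{loc}_{n-1}\cdots\mathrm{loc}_0F\to\mathrm{res}_{n-1}\cdots\mathrm{res}_0F$$
under $F$. Evaluation at $R$ proves the first claim. For the second, take $F=K$ and apply $\mathrm{loc}_n$ before evaluating. $\square$

The classical counterpart of $sp$ is the specialization $K(\mathbb Q_p)\to K(\mathbb Z/p)$ attached to a uniformizer. We shall only use $sp$ as a map of spectra.

## 3. Products and power operations

In this section $A$ can be any $\mathbb E_2$ ring. Its left modules form a presentably monoidal $\infty$-category under $\wedge_A$.

**Definition 3.1.** A *unital module* is a left $A$-module $N$ with an $A$-linear map $\eta\colon A\to N$. A *product* on $N$ is an $A$-linear map $m\colon N\wedge_AN\to N$ such that $m\circ(\eta\wedge1)$ is homotopic, as an $A$-linear map, to the identity of $N$.

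Every associative $A$-algebra has a product. If $N$ has a product and $Y$ is a ring spectrum up to homotopy, then $Y\wedge N$ has one too.

Let $d\ge1$, and let $\mathcal C_2$ be the little squares operad. By May's approximation theorem, the free $\mathbb E_2$ ring on $S^d$ is
$$S[\Omega^2S^{d+2}]\simeq\bigvee_{r\ge0}D_rS^d,\qquad D_rS^d=\mathcal C_2(r)_+\wedge_{\Sigma_r}(S^d)^{\wedge r}.$$
The augmentation to $S$ is the projection onto the summand $r=0$.

A class $\lambda\in\pi_dA$ determines an $\mathbb E_2$ ring map $e\colon S[\Omega^2S^{d+2}]\to A$. It is adjoint to the double loop map $\Omega^2S^{d+2}\to GL_1(A)$ that extends $1+\lambda$. Its components
$$e_r\colon D_rS^d\to A$$
carry the $\mathbb E_2$ power operations on $\lambda$.

We use the following case of [AB19, Theorem 4.10]. Let $f\colon\Omega S^{d+2}\to BGL_1(A)$ be the loop map extending the map $S^{d+1}\to BGL_1(A)$ that corresponds to $\lambda$. Then the Thom spectrum $Mf$ is the versal associative $A$-algebra in which $\lambda=0$. In particular, it admits an $A$-algebra map to every associative $A$-algebra in which $\lambda$ vanishes.

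**Proposition 3.2.** *Let $N$ be a unital $A$-module with a product, and let $\lambda\in\pi_dA$, $d\ge1$, map to zero in $\pi_dN$. Then $\eta\circ e_r\colon D_rS^d\to N$ is null-homotopic for every $r\ge1$.*

*Proof.* Let $B$ be the internal endomorphism object of $N$, characterized by
$$\mathrm{Map}_A(X,B)\simeq\mathrm{Map}_A(X\wedge_AN,N).$$
It exists because $(-)\wedge_AN$ preserves colimits. It is an associative $A$-algebra, whose unit is adjoint to the identity of $N$ [Lu17, §4.7.1]. The evaluation map
$$B\simeq B\wedge_AA\xrightarrow{1\wedge\eta}B\wedge_AN\to N$$
takes this unit to $\eta$.

The image of $\lambda$ in $\pi_dB$ is adjoint to $\lambda\wedge1\colon\Sigma^dA\wedge_AN\to N$. Using the product, we find
$$\lambda\wedge1\simeq m\circ(\eta\wedge1)\circ(\lambda\wedge1)\simeq m\circ(\eta\lambda\wedge1)\simeq0.$$
So $\lambda$ vanishes in $B$, and $\eta$ factors as $A\to Mf\to B\to N$.

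By definition, $Mf$ is the colimit of the local system of $A$-modules classified by $f$. Equivalently,
$$Mf\simeq A\wedge_{S[\Omega^2S^{d+2}]}S,$$
where the group ring acts on $A$ through $e$. The composite of $e$ with the unit $A\to Mf$ therefore factors through the augmentation $S[\Omega^2S^{d+2}]\to S$. That map is null on $D_rS^d$ for $r\ge1$. $\square$

*Remark 3.3.* The operations are formed in $A$, and no commutativity is required of $N$. This is what lets us introduce coefficients in $V$, which is not a structured ring spectrum.

## 4. Topological Hochschild homology

We return to $A=K(R)$. Write $E(-)$, $P(-)$, $P_p(-)$ and $\Gamma(-)$ for exterior, polynomial, height $p$ truncated polynomial and divided power algebras over $\mathbb F_p$. The dual Steenrod algebra is
$$\mathcal A_*=P(\bar\xi_i\mid i\ge1)\otimes E(\bar\tau_j\mid j\ge0),\qquad|\bar\xi_i|=2p^i-2,\quad|\bar\tau_j|=2p^j-1.$$
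The map $R\to H\mathbb Z/p$ identifies $H_*R$ with $P(\bar\xi_i\mid i\geq1)\otimes E(\bar\tau_j\mid j>n)$, see [LN14, §4]. The image of $H_*C$ contains all the $\bar\xi_i$. For an associative ring spectrum $B$, let $\sigma\colon H_*B\to H_{*+1}THH(B)$ be the suspension operator.

We need three known facts about ordinary rings.

1. By Quillen's theorem $K(\mathbb Z/p)\simeq H\mathbb Z_p$, so $V_*K(\mathbb Z/p)$ is concentrated in degrees $0$ and $2p-1$.
2. There is a class $\lambda_1\in\pi_{2p-1}K(\mathbb Z_p)$ whose trace has Hurewicz image $\sigma\bar\xi_1\neq0$ in $H_*THH(\mathbb Z_p)$ [BM94], [Rog98].
3. The class $\lambda_1$ becomes divisible by $v_1$ in the mod $p$ homotopy of $K(\mathbb Q_p)$, see [HM03] and [AuR09, §9]. By Quillen's localization sequence, its image in $V_{2p-1}K(\mathbb Z_p)$ is thus the transfer $i_*(\bar\epsilon_1)$ of a class $\bar\epsilon_1\in V_{2p-1}K(\mathbb Z/p)$.

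For $R=\ell_p$, a class as in the next lemma is also chosen in [AuR09, §9].

**Lemma 4.1.** *There is a class $\lambda\in\pi_{2p-1}A$ that maps to zero in $V_*K(p^{-1}R)$, and whose trace has Hurewicz image $\sigma\bar\xi_1$ in $H_*THH(R)$.*

*Proof.* The Postnikov section $\pi\colon R\to H\mathbb Z_p$ gives a commutative square
$$
\begin{array}{ccc}
K(R\wedge_CQ_0)&\xrightarrow{\ i_*\ }&K(R)\\
{\scriptstyle\pi^*}\downarrow\ \ &&\ \ \downarrow{\scriptstyle\pi^*}\\
K(\mathbb Z/p)&\xrightarrow{\ i_*\ }&K(\mathbb Z_p).
\end{array}
$$
The vertical maps are induced by $(2p-2)$-connected ring maps, so they are $(2p-1)$-connected [BM94, 10.9]. Hence $\bar\epsilon_1$ lifts to a class $x\in V_{2p-1}K(R\wedge_CQ_0)$. The class $i_*(x)\in V_{2p-1}A$ maps to zero in $V_*K(p^{-1}R)$, and to $\lambda_1$ in $V_*K(\mathbb Z_p)$.

Let $\bar V$ be the cofiber of the unit $S\to V$. Its cells have positive dimension, so $\bar V\wedge\pi^*$ is $2p$-connected, and
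$$\bar V_{2p-1}A\to\bar V_{2p-1}K(\mathbb Z_p)$$
is an isomorphism. Since $\lambda_1$ is an integral class, $i_*(x)$ maps to zero in $\bar V_{2p-1}A$. It is therefore the image of a class $\lambda\in\pi_{2p-1}A$.

In degrees $\le2p-1$, the homology of $R$ is spanned by $1$ and $\bar\xi_1$. So $H_{2p-1}THH(R)$ is spanned by $\sigma\bar\xi_1$. The Hurewicz map factors through $V$-homotopy, so the Hurewicz image of $tr(\lambda)$ maps to that of $tr(\lambda_1)$. It must therefore equal $\sigma\bar\xi_1$. $\square$

Fix such a class $\lambda$, and let
$$D=D_{p^n}S^{2p-1},\qquad g=e_{p^n}\colon D\to A.$$
The cells of $D$ have dimension at least $p^n(2p-1)$, which exceeds $2p$.

**Lemma 4.2.** *The class $\sigma\bar\xi_{n+1}$ lies in the image of $(tr\circ g)_*\colon H_*D\to H_*THH(R)$.*

*Proof.* Cohen's top operation $\xi\colon H_{2m-1}X\to H_{2pm-1}X$ is natural for maps of $\mathbb E_2$ rings $X$. It agrees with the Dyer–Lashof operation $Q^m$ when $X$ is commutative, see [Co76] and [BMMS86, III.3]. In a free $\mathbb E_2$ ring it takes $H_*D_r$ to $H_*D_{pr}$. So if $\iota\in H_{2p-1}S^{2p-1}$ is the generator, then $\xi^n(\iota)$ lies in $H_*D$. By Lemma 4.1 it maps to $\xi^n(\sigma\bar\xi_1)$.

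To evaluate this class, choose $x_1\in H_{2p-2}C$ mapping to $\bar\xi_1$, and put $x_{i+1}=Q^{p^i}x_i$. By Steinberger's formula $Q^{p^i}\bar\xi_i=\bar\xi_{i+1}$ [BMMS86, III.2.3], the class $x_i$ maps to $\bar\xi_i$ in $H_*R\subset\mathcal A_*$.

Since $C$ is commutative, Bökstedt's formula $Q^m\sigma=\sigma Q^m$ holds in $H_*THH(C)$ [AnR05, Proposition 5.9]. The class $\sigma x_i$ has degree $2p^i-1$, so
$$\xi(\sigma x_i)=Q^{p^i}\sigma x_i=\sigma x_{i+1}.$$
Naturality for the $\mathbb E_2$ ring map $THH(C)\to THH(R)$ now gives $\xi^n(\sigma\bar\xi_1)=\sigma\bar\xi_{n+1}$. $\square$

For $n=1$, the next lemma is contained in [AuR09, §4]. A closely related statement at all heights, with coefficients in $\mathbb F_p$, is proved by Angelini-Knoll, Hahn and Wilson [AHW, §2]. We give the argument in the form needed here.

**Lemma 4.3.** *The class $\sigma\bar\xi_{n+1}$ is nonzero in $H_*THH(k)$.*

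*Proof.* Each $v_j$ acts as zero on the homology of any $C$-module. So each of the ring maps
$$R\to R\wedge_CQ_0\to\dots\to k\to k\wedge_CQ_n\simeq H\mathbb Z/p$$
is injective in homology, and smashing with $Q_j$ multiplies the Poincaré series by $1+t^{2p^j-1}$. In particular, $H_*k$ is a subalgebra of $\mathcal A_*$ that contains $H_*R$ and all classes of degree less than $2p^n-1$. By a dimension count,
$$H_*k=P(\bar\xi_i\mid i\ge1)\otimes E(\bar\tau_j\mid j\ne n).$$

The Bökstedt spectral sequence converging to $H_*THH(k)$ thus has
$$E^2(k)=H_*k\otimes E(\sigma\bar\xi_i\mid i\ge1)\otimes\Gamma(\sigma\bar\tau_j\mid j\ne n),$$
and this injects into $E^2(\mathbb Z/p)$. In the spectral sequence for $\mathbb Z/p$, the only nonzero differential is generated, up to units, by
$$d^{p-1}(\gamma_m\sigma\bar\tau_j)=\sigma\bar\xi_{j+1}\cdot\gamma_{m-p}\sigma\bar\tau_j\qquad(m\ge p),$$
and $E^p(\mathbb Z/p)=E^\infty(\mathbb Z/p)=\mathcal A_*\otimes P_p(\sigma\bar\tau_j\mid j\ge0)$. This is Bökstedt's calculation, recalled in [AuR09, §4]. By injectivity it determines the differentials for $k$ through $d^{p-1}$, leaving
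$$E^p(k)=H_*k\otimes E(\sigma\bar\xi_{n+1})\otimes P_p(\sigma\bar\tau_j\mid j\ne n).$$
It remains to show that no later differential hits $\sigma\bar\xi_{n+1}$, which has filtration $1$ and total degree $2p^{n+1}-1$.

The map $E^p(k)\to E^p(\mathbb Z/p)$ is injective in total degrees $\le2p^{n+1}-2$. By induction on $r\ge p$, the differential $d^r$ therefore vanishes on all classes of total degree $\le2p^{n+1}-1$. This includes all of
$$W=E(\bar\tau_0,\dots,\bar\tau_{n-1})\otimes P_p(\sigma\bar\tau_0,\dots,\sigma\bar\tau_{n-1}),$$
whose top degree is less than $2(p+\dots+p^n)<p^{n+1}$. Since $k$ is a $C$-algebra, the differentials are $H_*C$-linear. Hence $P(\bar\xi_i\mid i\ge1)\otimes W$ consists of infinite cycles.

The only other monomials of total degree $2p^{n+1}$ in $E^p(k)$ are
$$\bar\tau_0\bar\tau_{n+1},\qquad\bar\tau_0\,\sigma\bar\xi_{n+1},\qquad\sigma\bar\tau_{n+1}.$$
These have filtration at most $1$, and support no differentials. So $\sigma\bar\xi_{n+1}$ is nonzero in $E^\infty(k)$. $\square$

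**Proposition 4.4.** *The composite*
$$D\xrightarrow{\ g\ }A\to K(k)\xrightarrow{\ tr\ }THH(k)\to V\wedge THH(k)$$
*is not null-homotopic.*

*Proof.* By Lemmas 4.2 and 4.3 and naturality of the trace, the map $D\to THH(k)$ is nonzero in homology. The last map is injective in homology. $\square$

## 5. The fraction field

We first pass from $K(k)$ to $\bar K$, and at height one to its periodization. Homology alone does not suffice for this step, and we use the high connectivity of $D$. Let $L_2$ denote localization with respect to $E(2)$.

**Proposition 5.1.** *The composite $D\xrightarrow{g}A\to Y\wedge\bar K$ is not null-homotopic for $Y=V$. In case (a), the same holds for $Y=T$ and for $Y=L_2V$.*

*Proof.* The map $D\to V\wedge K(k)$ is essential by Proposition 4.4. The cells of $D$ lie above dimension $2p$. It therefore suffices to show that the fiber of
$$V\wedge K(k)\to Y\wedge\bar K$$
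has no homotopy above degree $2p$.

For $Y=V$ this fiber is $V\wedge K(\mathbb Z/p)$, whose homotopy lies in degrees $0$ and $2p-1$.

Now consider case (a). Since $T\wedge K(\mathbb Z/p)\simeq*$, we have $T\wedge\bar K\simeq T\wedge K(\ell/p)$. By [AuR09, Theorem 8.10], published in [AuR12], $V_*K(\ell/p)$ is a free $P(v_2)$-module on generators of degree at most
$$|\bar\epsilon_1\lambda_2|=2p^2+2p-2.$$
Inverting $v_2$, of degree $2p^2-2$, is therefore injective, with cokernel in degrees $\le2p$. This proves the claim for $Y=T$.

Finally, $L_2^fK(L/p)\to L_2K(L/p)$ is an equivalence after smashing with $V$, by [AHW, Theorem C]. So $T\wedge\bar K\simeq L_2V\wedge\bar K$, which gives the last case. $\square$

**Theorem 5.2.** *In cases (a) and (b), the unital $A$-modules $K(\mathit{ff}(R))$ and $V\wedge K(\mathit{ff}(R))$ admit no product. In case (a), neither do*
$$T\wedge K(\mathit{ff}(\ell_p)),\qquad L_{T(2)}K(\mathit{ff}(\ell_p)),\qquad L_{K(2)}K(\mathit{ff}(\ell_p)).$$

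*Proof.* Let $M=K(\mathit{ff}(R))$, let $Y$ be one of the spectra in Proposition 5.1, and suppose that $Y\wedge M$ has a product. Its unit factors through $V\wedge K(p^{-1}R)$, so it annihilates $\lambda$, by Lemma 4.1. By Proposition 3.2, the composite
$$D\xrightarrow{\ g\ }A\to Y\wedge M$$
is null-homotopic. Composing with $Y\wedge sp$ from Proposition 2.3, we find that $D\to Y\wedge\bar K$ is null-homotopic. This contradicts Proposition 5.1.

A product on $M$, $L_{T(2)}M$ or $L_{K(2)}M$ would give one after smashing with $V$. The resulting modules are $V\wedge M$, $T\wedge M$ and $L_2V\wedge M$, respectively, and we have just excluded these. $\square$

This proves Theorems 1.2 and 1.4. We next draw the consequences for the first two predictions in the introduction.

**Corollary 5.3.** *There is no associative $K(\ell_p)$-algebra $B$ with an equivalence of unital $K(\ell_p)$-modules*
$$T\wedge K(\mathit{ff}(\ell_p))\simeq T\wedge B\qquad\text{or}\qquad L_{K(2)}K(\mathit{ff}(\ell_p))\simeq L_{K(2)}B.$$
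*In particular, one cannot take*

1. *$B=K(\mathcal D)$ for an $\ell_p$-linear monoidal stable $\infty$-category $\mathcal D$, such as the perfect modules over an $\mathbb E_2$ $\ell_p$-algebra or the perfect complexes on a derived stack over $\ell_p$;*
2. *$B=E^{hG}$ for a group $G$ acting on a $K(\ell_p)$-algebra $E$, or $B=\operatorname{colim}_\alpha E_\alpha^{hG_\alpha}$ for a filtered system of such actions.*

*Proof.* Both $T\wedge B$ and $L_{K(2)}B$ have products, so the first assertion follows from Theorem 5.2. The spectra in (1) are $K(\ell_p)$-algebras because $K$ is lax symmetric monoidal. Those in (2) are $K(\ell_p)$-algebras because algebras are closed under limits and filtered colimits. $\square$

Continuous homotopy fixed points for a profinite group are also built from limits and filtered colimits of algebras. So $K(\mathit{ff}(\ell_p))$ is not recovered by Galois descent from any $K(\ell_p)$-algebra $K(\Omega_1)$, whether or not $L_{K(2)}K(\Omega_1)$ is $E_2$.

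Passing from the Adams summand to $ku_p$ does not remove the obstruction. Give $ku/p=ku_p\wedge_{\ell_p}\ell/p$ the algebra structure obtained by base change. Let $K(\mathit{ff}(ku_p))$ be the cofiber of the transfer $K(KU/p)\to K(KU_p)$, as in [AuR09, §3].

**Corollary 5.4.** *The unital module $T\wedge K(\mathit{ff}(ku_p))$ admits no product over $K(\ell_p)$, and hence none over $K(ku_p)$.*

*Proof.* Let $M'=(\mathrm{loc}_0K)(ku_p)$. By the Blumberg–Mandell localization sequences, the fiber of $M'\to K(\mathit{ff}(ku_p))$ is $K(\mathbb Q_p)$. This has finite $V$-homotopy, so we may replace $T\wedge K(\mathit{ff}(ku_p))$ by $T\wedge M'$.

The unit of $M'$ factors through $K(p^{-1}\ell_p)$, so $\lambda$ vanishes in $T_*M'$. A product would therefore make $D\to T\wedge M'$ null-homotopic, by Proposition 3.2.

As an $\ell_p$-module, $ku_p$ is a sum of $p-1$ even suspensions of $\ell_p$. Restriction of scalars thus gives a map $M'\to K(p^{-1}\ell_p)$ whose composite with the unit of $M'$ is $p-1$ times the unit. It would follow that $D\to T\wedge K(p^{-1}\ell_p)$ is null-homotopic. By Proposition 2.3, this contradicts Proposition 5.1. $\square$

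For the valuation ring, the obstruction is already present in topological Hochschild homology.

**Proposition 5.5.** *In cases (a) and (b), and for $F=K$, $TC$ or $THH$, the unital $A$-module $V\wedge F(\mathcal O)$ admits no product.*

*Proof.* The unit factors through $V\wedge K(p^{-1}R)$, so it annihilates $\lambda$. A product would make $D\to V\wedge F(\mathcal O)$ null-homotopic. By Proposition 2.3, the map $D\to V\wedge F(k)$ would then be null-homotopic, and so would $D\to V\wedge THH(k)$. This contradicts Proposition 4.4. $\square$

*Remark 5.6.* At height one, the class carried by $g$ plays the role of $\lambda_2$. The relations used in [AuR09, §9] are $\lambda_1=v_1\operatorname{dlog}p$ and $\lambda_2=v_2\operatorname{dlog}v_1$. In these terms, the proof shows that the two logarithmic classes of a two-dimensional local field cannot coexist in a $v_2$-periodic ring. Adjoining $\operatorname{dlog}p$ multiplicatively kills $\lambda_1$ modulo $(p,v_1)$. It then kills $\lambda_2$, and with it $\operatorname{dlog}v_1$.

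## 6. Galois cohomology

This section is independent of sections 2 to 5. Let $G$ be a profinite group acting continuously, by graded ring automorphisms, on $\mathbb F_{p^2}[u^{\pm1}]$, where $|u|=2$. We write $\mathbb F_{p^2}(i)$ for the part of degree $2i$, and read $\mathbb F_{p^2}(t/2)$ as $0$ for odd $t$. The action need not be $\mathbb F_{p^2}$-linear. All dimensions are taken over $\mathbb F_p$.

**Lemma 6.1.** *For all $r$ and $i$ there is an isomorphism*
$$H^r(G;\mathbb F_{p^2}(i))\cong H^r(G;\mathbb F_{p^2}(pi)).$$

*Proof.* The $p$-th power map $\mathbb F_{p^2}(i)\to\mathbb F_{p^2}(pi)$ is additive and bijective, and commutes with every graded ring automorphism. $\square$

We compare this symmetry with the calculation of [AuR09, Theorem 1.3]. It says that $T_*K(\mathit{ff}(\ell_p))\cong P(v_2^{\pm1})\otimes\Lambda_*$, where
$$
\begin{aligned}
\Lambda_*={}&E(\partial v_2,\operatorname{dlog}p,\operatorname{dlog}v_1)\\
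&\oplus E(\operatorname{dlog}v_1)\otimes\mathbb F_p\{t^d\lambda_1\mid0<d<p\}\\
&\oplus E(\operatorname{dlog}v_1)\otimes\mathbb F_p\{t^dv_2\operatorname{dlog}p\mid0<d<p^2-p,\ p\nmid d\}\\
&\oplus E(\operatorname{dlog}p)\otimes\mathbb F_p\{t^{dp}\lambda_2\mid0<d<p\}.
\end{aligned}
$$
The degrees are $|\partial|=-1$, $|t|=-2$, $|\operatorname{dlog}p|=|\operatorname{dlog}v_1|=1$ and $|\lambda_i|=2p^i-1$.

The last three lines together have exactly one generator in each degree from $1$ to $2p^2-2$. Modulo $|v_2|$, the first line has $1,3,3,1$ generators in degrees $-1,0,1,2$, respectively. Consequently
$$\dim T_0K(\mathit{ff}(\ell_p))=4,\qquad\dim T_{2p-2}K(\mathit{ff}(\ell_p))=1.$$

**Theorem 6.2.** *Suppose that $H^r(G;\mathbb F_{p^2}(i))=0$ for all $r>3$ and all $i$. Then there is no convergent spectral sequence*
$$E^2_{s,t}=H^{-s}(G;\mathbb F_{p^2}(t/2))\Longrightarrow T_{s+t}K(\mathit{ff}(\ell_p)).$$

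*Proof.* Such a spectral sequence would be concentrated in even rows and in the columns $-3\le s\le0$. Its only possible differentials go from column $0$ to column $-3$. So column $-2$ survives unchanged to $E^\infty$.

The terms of total degree $0$ are $H^0(G;\mathbb F_{p^2}(0))$ and $H^2(G;\mathbb F_{p^2}(1))$. The first has dimension at most $2$, and the abutment has dimension $4$. Hence
$$\dim H^2(G;\mathbb F_{p^2}(1))\ge2.$$
By Lemma 6.1, $H^2(G;\mathbb F_{p^2}(p))$ also has dimension at least $2$. This group survives to $E^\infty$ in total degree $2p-2$, where the abutment has dimension $1$. This is a contradiction. $\square$

The perfect pairing between $H^r$ and $H^{3-r}$ in [AuR09, Conjecture 10.6] forces the cohomology to vanish above degree $3$. By Theorem 6.2 it is incompatible with the spectral sequence of [AuR09, Conjecture 10.5], which completes the proof of Theorem 1.3. It also follows that the chart in [AuR09, Figure 10.3] is not the cohomology of any profinite group with these coefficients.

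*Remark 6.3.* The symmetry of Lemma 6.1 is present before $p$ is removed. By [AuR02], $T_*K(L_p)$ is the free $P(v_2^{\pm1})$-module on
$$E(\partial,\lambda_1,\lambda_2)\ \oplus\ E(\lambda_2)\{t^d\lambda_1\mid0<d<p\}\ \oplus\ E(\lambda_1)\{t^{dp}\lambda_2\mid0<d<p\}.$$
Give $\partial$, $\lambda_1$ and $\lambda_2$ cohomological degree $1$, and weights $0$, $p$ and $p^2$. Give $t$ cohomological degree $0$ and weight $-1$. Multiplication of weights by $p$, modulo $p^2-1$, then interchanges $\lambda_1$ with $\lambda_2$ and $t^d\lambda_1$ with $t^{dp}\lambda_2$. It fixes the weight $p+1$ of the top class $\partial\lambda_1\lambda_2$.

The transfer from $K(L/p)$ hits $\lambda_1$ but not $\lambda_2$. Proposition 3.2 shows that the kernel of a map to an algebra cannot be asymmetric in this way, and Lemma 6.1 shows the same for Galois cohomology.

## References

[AACHR] G. Angelini-Knoll, Ch. Ausoni, D. L. Culver, E. Höning and J. Rognes, *Algebraic $K$-theory of elliptic cohomology*, arXiv:2204.05890.

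[AHW] G. Angelini-Knoll, J. Hahn and D. Wilson, *Syntomic cohomology of Morava $K$-theory*, arXiv:2410.07048.

[An08] V. Angeltveit, *Topological Hochschild homology and cohomology of $A_\infty$ ring spectra*, Geom. Topol. **12** (2008).

[AnR05] V. Angeltveit and J. Rognes, *Hopf algebra structure on topological Hochschild homology*, Algebr. Geom. Topol. **5** (2005).

[AB19] O. Antolín-Camarena and T. Barthel, *A simple universal property of Thom ring spectra*, J. Topol. **12** (2019).

[AuR02] Ch. Ausoni and J. Rognes, *Algebraic $K$-theory of topological $K$-theory*, Acta Math. **188** (2002).

[AuR09] Ch. Ausoni and J. Rognes, *Algebraic $K$-theory of the fraction field of topological $K$-theory*, arXiv:0911.4781.

[AuR12] Ch. Ausoni and J. Rognes, *Algebraic $K$-theory of the first Morava $K$-theory*, J. Eur. Math. Soc. **14** (2012).

[BGT14] A. J. Blumberg, D. Gepner and G. Tabuada, *Uniqueness of the multiplicative cyclotomic trace*, Adv. Math. **260** (2014).

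[BlM08] A. J. Blumberg and M. A. Mandell, *The localization sequence for the algebraic $K$-theory of topological $K$-theory*, Acta Math. **200** (2008).

[BM94] M. Bökstedt and I. Madsen, *Topological cyclic homology of the integers*, Astérisque **226** (1994).

[BMMS86] R. R. Bruner, J. P. May, J. E. McClure and M. Steinberger, *$H_\infty$ ring spectra and their applications*, Lecture Notes in Math. **1176** (1986).

[Co76] F. R. Cohen, *The homology of $\mathcal C_{n+1}$-spaces, $n\ge0$*, in: The homology of iterated loop spaces, Lecture Notes in Math. **533** (1976).

[HW22] J. Hahn and D. Wilson, *Redshift and multiplication for truncated Brown–Peterson spectra*, Ann. of Math. **196** (2022).

[HM03] L. Hesselholt and I. Madsen, *On the $K$-theory of local fields*, Ann. of Math. **158** (2003).

[LN14] T. Lawson and N. Naumann, *Strictly commutative realizations of diagrams over the Steenrod algebra and topological modular forms at the prime 2*, Int. Math. Res. Not. (2014).

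[Lu17] J. Lurie, *Higher Algebra*, 2017.

[Rog98] J. Rognes, *Trace maps from algebraic $K$-theory to the integers (after Marcel Bökstedt)*, J. Pure Appl. Algebra **125** (1998).

[Rog14] J. Rognes, *Algebraic $K$-theory of strict ring spectra*, Proceedings of the ICM, Seoul 2014, arXiv:1403.5998.

[RSS] J. Rognes, S. Sagave and C. Schlichtkrull, *Localization sequences for logarithmic topological cyclic homology*, arXiv:2506.08492.

[Th85] R. W. Thomason, *Algebraic $K$-theory and étale cohomology*, Ann. Sci. École Norm. Sup. **18** (1985).

[Zh26] J. Zha, *Logarithmic topological Hochschild homology of the truncated Brown–Peterson spectrum*, arXiv:2606.14494.
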